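\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\title{Permanent unobserved heterogeneity of any finite dimension in dynamic discrete choice models}
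\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identification of dynamic discrete choice models with unobserved types rests on an injectivity condition, which has been either assumed or verified for particular payoff specifications. This paper proves injectivity for a general class of stationary logit models. The log odds must extend meromorphically in a continuous state, as they do under polynomial payoffs and truncated normal transitions. If there are $J+1$ actions and the types lie in a regular analytic family of dimension $d$, then $2(d+J+1)$ periods identify the distribution of types. Agents may differ in intercepts, slopes, nonlinear payoff terms, discount factors and beliefs, and the family need not be known. Within this class, a model is identified with continuous heterogeneity if and only if it is identified without it. Somewhat longer panels allow for lagged choices and type-dependent transitions. I also show that the panel length must grow linearly in $d$.

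\begin{description}
\item[Keywords:] Dynamic discrete choice, unobserved heterogeneity, injectivity, random coefficients, discount factors.
\item[JEL Classification Codes:] C14, C23, C25, C61
\end{description}
\end{abstract}

\section{Introduction}

Applied work with dynamic discrete choice (DDC) models routinely lets agents differ in permanent, unobserved ways. In the career model of Keane and Wolpin (1997), each person has an endowment in every occupation. It is natural to suppose that these endowments vary continuously, and that patience and the speed of skill accumulation vary with them. Can the joint distribution of all these traits be learned from a short panel?

The general results of Kasahara and Shimotsu (2009) and Hu and Shum (2012) answer questions of this kind by assuming a rank or injectivity condition on unobserved objects. Bunting (2022) showed that injectivity can be derived from primitives. His main theorem for stationary models covers one random slope per action, a known discount factor, common transitions, and no lagged choices. Random intercepts are covered when a terminal period is observed, or when there is an open set of states at which choices do not affect the future. The difficulty in going further is the continuation value. It depends on the type nonlinearly and has no closed form, and existing arguments look for states at which it is absent or negligible.

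The main contribution of this paper is an injectivity theorem that does not need such states. Identify an agent with her conditional choice probability (CCP) function $P(a,x)$, and let $\mu$ be a signed measure over CCP functions. I prove that
\begin{equation}\label{eq:inj}
\int\prod_{t=1}^{T}P(a_t,x_t)\,d\mu(P)=0\ \text{ for all histories}\quad\Longrightarrow\quad\mu=0
\end{equation}
whenever $\mu$ is carried by a regular analytic family of dimension $d$. With $J+1$ actions and a continuous state, $T=2(d+J+1)$ suffices. The way in which the type enters payoffs, the discount factor and beliefs is otherwise unrestricted. There is no special regressor or large support condition. The measure may be discrete, continuous or singular.

Three consequences follow. First, the distribution of CCP functions is identified without knowledge of the family that contains them. Unknown common parameters, even infinite-dimensional ones, require no additional periods. Second, structural parameters and their distribution are identified exactly when distinct parameter values imply distinct CCP functions, which is the identification condition for the model without heterogeneity. Third, the conclusion extends to type-dependent transitions, a case that Bunting (2022, Remark 3) leaves open.

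The price is panel length. In his specification Bunting needs only four periods, so the present results do not contain his. Some such price is unavoidable: I give models in the class for which no panel with fewer than $d/2$ periods identifies the distribution.

Section \ref{sec:model} presents the model and the main results, and Section \ref{sec:ext} contains extensions and the lower bound. Proofs are in the appendix.

\paragraph{Related literature.}
The closest paper is Bunting (2022), from which I take the program of verifying injectivity by means of analyticity in the state. The device of dividing the likelihood by the observed transitions is from Kasahara and Shimotsu (2009); see Higgins and Jochmans (2023) for later work on finite mixtures. Aguirregabiria, Gu and Luo (2021) and Dano, Honor\'e and Weidner (2026) identify common parameters in dynamic logit models while treating heterogeneity as a nuisance. Fox, Kim, Ryan and Bajari (2012) identify random coefficients in the static logit, and Li, Zhang and Bing (2026) treat finite mixtures of logistic regressions. Vandermeulen and Scott (2019) and Wei and Nguyen (2022) ask how many repeated observations identify a finite mixture. Here the dimension of the type space plays the role that the number of components plays there. Once type-specific CCPs are known, the results of Hotz and Miller (1993), Magnac and Thesmar (2002) and Abbring and Daljord (2020) apply type by type.

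The proof uses the complex poles of the CCP function. Fefferman (1994) used poles to identify neural networks, and Shi (2026) uses them for mixtures of logistic laws. Those arguments isolate one pole among countably many. With a continuum of types the poles can fill regions of the plane, and the main technical work is to handle that case. The argument for doing so is in the spirit of Holmgren-type support theorems (Boman and Quinto, 1987), and Lemma \ref{lem:peak} resembles the peak-point proof of Rad\'o's theorem in Glicksberg (1964).

\textbf{Notation:} $\hat\C$ is the Riemann sphere, $C(K)$ is the space of continuous functions on $K$, and a measure \emph{annihilates} a set of functions if it integrates each of them to zero.

\section{Model and identification}\label{sec:model}

\subsection{Model setup}

The horizon is infinite. In period $t$ an agent observes a state $X_t=(S_t,Z_t)\in\cX=\cS\times\cZ$ and chooses $A_t\in A=\{0,\ldots,J\}$, where $J\ge1$. The set $\cS$ is finite and may record the lagged choice. The set $\cZ\subset\R^k$ is compact with non-empty interior. An agent of permanent type $\theta$ receives $u(a,x,\theta)+\epsilon_{t,a}$ from action $a$, where the shocks are i.i.d.\ centered type I extreme value and independent of the type and the state. She discounts by $\rho(\theta)\in[0,1)$ and believes that the next state is drawn from $F(\cdot\mid x,a,\theta)$. Her value function solves
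\begin{equation}\label{eq:bellman}
V(x,\theta)=\log\sum_{a\in A}e^{v_a(x,\theta)},\qquad
v_a(x,\theta)=u(a,x,\theta)+\rho(\theta)\!\int\! V(x',\theta)F(dx'\mid x,a,\theta).
\end{equation}
In terms of the log odds $h_a=v_a-v_0$, her CCP function is
\begin{equation*}
P(a,x,\theta)=\frac{\exp h_a(x,\theta)}{\sum_{b\in A}\exp h_b(x,\theta)}.
\end{equation*}
The next state is in fact drawn from a Markov kernel $F_0(\cdot\mid X_t,A_t)$. Until Section \ref{sec:trans} this kernel is common to all types, so it is identified directly and I take it as given. Rational expectations is the case $F=F_0$. The type may depend arbitrarily on the initial state $X_1$.

Let $\Theta\subset\R^d$ be compact. I call $\{P(\cdot,\cdot,\theta):\theta\in\Theta\}$ a \emph{regular family of dimension $d$} if it satisfies the next three assumptions.

\begin{assumption}{R1}\label{R1}
There are an open set $U\subset\C^d$ containing $\Theta$, an entire function $B$ on $\C^k$ with no zeros in $\cZ$, and functions $H_a(s,\cdot,\cdot)$ holomorphic on $\C^k\times U$, such that $h_a(s,z,\theta)=H_a(s,z,\theta)/B(z)$ on $\cX\times\Theta$. The functions $B$ and $H_a$ are real at real arguments and are bounded in modulus by $C\exp(|z|^C)$ for some constant $C$.
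\end{assumption}

\begin{assumption}{R2}\label{R2}
For each $\theta\in\Theta$, $s\in\cS$ and $a\ne b$, the function $z\mapsto h_a(s,z,\theta)-h_b(s,z,\theta)$ is not a polynomial.
\end{assumption}

\begin{assumption}{R3}\label{R3}
For each $\theta\in\Theta$, the $d$ functions $(a,x)\mapsto\partial h_a(x,\theta)/\partial\theta_j$ are linearly independent.
\end{assumption}

Assumption \ref{R1} is a smoothness condition. It is the complex counterpart of the analyticity assumption in Bunting (2022), and it is inherited from the primitives.

\begin{proposition}\label{prop:prim}
Let $U\subset\C^d$ be a neighborhood of $\Theta$ whose real points all define valid models. Suppose that $\rho$ is holomorphic on $U$, that $u$ is holomorphic in $(z,\theta)\in\C^k\times U$, and that
$$F(dx'\mid s,z,a,\theta)=f(x'\mid s,z,a,\theta)\,\nu(dx')/B(z),$$
where $\nu$ is a finite measure, $f$ is measurable in $x'$ and holomorphic in $(z,\theta)\in\C^k\times U$, and $B$ is entire with no zeros in $\cZ$. If $\rho,u,f,B$ are real at real arguments and bounded in modulus by $C\exp(|z|^C)$, then Assumption \ref{R1} holds.
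\end{proposition}

The proposition covers payoffs that are polynomial or exponential in $z$. It covers normal autoregressions truncated to $\cZ$, with $B$ the product of the normalizing constants. It also covers censored normal autoregressions with type-specific coefficients, with $B=1$.

Assumption \ref{R2} is a relevance condition. Under these transitions and polynomial payoffs, it says that differences in continuation values are not constant in $z$. Some relevance condition is needed, since if $z$ had no effect then a panel would reveal only finitely many moments of the type distribution. Assumption \ref{R3} is the usual rank condition for local identification of the model \emph{without} heterogeneity. None of the three assumptions refers to a mixing distribution.

The last assumption concerns the support of the states. Fix an open ball $\cZ_0\subset\cZ$. Write $s\xrightarrow{a}s'$ if, for every $z\in\cZ$, the absolutely continuous part of $F_0(\cdot\mid s,z,a)$ has a positive density on $\{s'\}\times\cZ_0$.

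\begin{assumption}{S}\label{S}
(i) For each $(s,a)$ there is an $s'$ with $s\xrightarrow{a}s'$. (ii) For each $(s,s')$ there is an $a$ with $s\xrightarrow{a}s'$.
\end{assumption}

The ball may be arbitrarily small, and the lagged choice $S_{t+1}=A_t$ is allowed. A history $(x_t,a_t)_{t=1}^T$ is \emph{admissible} if $z_t\in\cZ_0$ for $t\ge2$ and $s_t\xrightarrow{a_t}s_{t+1}$ for $t<T$.

\subsection{Injectivity}

Define
\begin{equation*}
T_d=2d+n_0+1,\qquad
n_0=\begin{cases}2J+1&\text{if }|\cS|=1,\\(3J+2)|\cS|&\text{otherwise.}\end{cases}
\end{equation*}
Thus $T_d=2(d+J+1)$ when there is no discrete state. Regular families are regarded as compact subsets of $C(A\times\cX)$.

\begin{theorem}[Injectivity]\label{thm:inj}
Assume \ref{S}. Let $\cK$ be a finite union of regular families of dimension at most $d$, let $\mu$ be a finite signed Borel measure on $\cK$, and let $x_1\in\cX$. If
\begin{equation*}
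\int\prod_{t=1}^{T_d}P(a_t,x_t)\,d\mu(P)=0
\end{equation*}
for every admissible history that begins at $x_1$, then $\mu=0$.
\end{theorem}

\begin{remark}[\textbf{Finitely many types}]
A finite set of types satisfying \ref{R1} and \ref{R2} is a union of families of dimension zero. With $|\cS|=1$, any finite mixture is therefore identified among finite mixtures from $2J+2$ periods. No rank condition and no bound on the number of types is needed.
\end{remark}

\paragraph{Overview of proof of Theorem \ref{thm:inj}.}
Let $z$ move along a complex line. The logit denominator $\sum_a e^{h_a}$ then has zeros, which are poles of the CCPs. The proof has three parts.

The first part shows that the poles locally determine the type: every perturbation of $\theta$ moves some pole (Lemma \ref{lem:move}). This uses Assumptions \ref{R2} and \ref{R3}, but no formula for the continuation value.

The second part is a reduction that applies to general meromorphic kernels (Proposition \ref{prop:red}). It shows that if a non-zero measure annihilates all products of $2d+n$ CCPs, then a non-zero \emph{finitely supported} measure annihilates products of $n$ CCPs. For intuition, suppose that the pole $p(\theta)$ nearest to the observed states is simple. The $j$th Taylor coefficient of the CCP then behaves like $p(\theta)^{-j}$. A second period supplies its conjugate, so two periods give approximate mixed moments of $1/p(\theta)$. The approximation is accurate enough to condition on the location of the pole near the edge of its range, and this lowers the dimension of the set of types by one. Much of the formal proof deals with poles that collide or do not move.

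The third part shows that no finitely supported measure survives $n_0$ periods (Lemma \ref{lem:finite}). Exponentials of distinct indices are linearly independent, which allows the unknown indices to be replaced by linear ones. A single type can then be isolated directly.

\subsection{Identification}

Let $\mathcal M_d$ be the set of probability distributions over CCP functions that are carried by \emph{some} finite union of regular families of dimension at most $d$. Let $\mu(\cdot\mid x_1)$ be the distribution of the agent's CCP function given $X_1=x_1$.

\begin{theorem}[Identification]\label{thm:id}
Assume \ref{S}, and suppose the distribution of $(X_t,A_t)_{t=1}^T$ is observed for some $T\ge T_d$. If $\mu(\cdot\mid x_1)$ and $\tilde\mu(\cdot\mid x_1)$ take values in $\mathcal M_d$ and both generate this distribution, then they are equal for almost every $x_1$.
\end{theorem}

The two candidates may come from unrelated structural models, because the union of their families again has dimension at most $d$. For the same reason, common parameters do not count towards $d$.

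\begin{corollary}\label{cor:struct}
Assume \ref{S} and $T\ge T_d$. Let the primitives depend on a common parameter $\gamma$, which ranges over an arbitrary set, and on a random parameter $\theta$. Suppose each $\gamma$ defines a regular family of dimension at most $d$. Then $\gamma$ and the unrestricted distribution of $\theta$ given $X_1$ are identified, at every value they can take, if and only if the map from $(\gamma,\theta)$ to the CCP function is one-to-one.
\end{corollary}

The condition in the corollary is easy to check in standard models.

\begin{example}[Occupational choice]\label{ex:occ}
Let $|\cS|=1$ and let $\cZ$ be an interval. Given $(z,a)$, the next state is $N(\phi z+c_a,\sigma^2)$ truncated or censored to $\cZ$, where $\phi\ne0$ and the $c_a$ are distinct. Expectations are rational. The payoff of action $0$ is zero. The other payoffs are polynomials in $z$ of degree at most $p$, not all constant. Let $\theta$ consist of all $J(p+1)$ coefficients and the discount factor $\rho\in(0,1)$, and let $\Theta$ be any compact set of such values. Appendix \ref{app:rest} shows that the family is regular and that $\theta\mapsto P$ is one-to-one. Hence the joint distribution of intercepts, slopes and discount factors is identified. In binary choice with linear payoffs, ten periods suffice. If only the intercept is random, six periods identify its distribution together with the common slope and discount factor.
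\end{example}

\begin{example}[Entry and exit]
Let $J=1$ and $S_{t+1}=A_t$, and let $z$ follow the process of Example \ref{ex:occ} with $c_0=c_1$. Being active pays $\alpha+\beta z-\kappa(1-s)$ and being inactive pays zero, where $\beta\kappa\ne0$ and $\rho\in(0,1)$. Then $h_1(1,z)-h_1(0,z)=\kappa$ and
$$h_1(1,z)=\alpha+\beta z+\rho W(z),\qquad W(z)=E\left[\log\frac{1+e^{h_1(1,Z')}}{1+e^{h_1(0,Z')}}\,\Big|\,z\right].$$
The function $W$ is bounded on $\R$. If it were constant, then $h_1$ would be affine and the integrand strictly monotone, contradicting completeness of the normal location family. So Assumption \ref{R2} holds, and $1,z,W$ are linearly independent. Since $W$ is determined by $h_1$, the map $(\alpha,\beta,\kappa,\rho)\mapsto P$ is one-to-one and satisfies Assumption \ref{R3}. The joint distribution of all four parameters is identified from $T_4=19$ periods.
\end{example}

\section{Extensions}\label{sec:ext}

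\subsection{Type-dependent transitions}\label{sec:trans}

Suppose now that the true transition kernel varies with the type.

\begin{assumption}{S$'$}\label{Sp}
Assumption \ref{S} holds with the same relations $s\xrightarrow{a}s'$ for all types. Along these transitions, the density for type $P\in\cK$ is $\exp\ell_P(x,a,x')$. Here $\ell_P$ is a real polynomial in $(z,z')$ of bounded degree, whose coefficients are continuous in $P$.
\end{assumption}

This covers censored normal autoregressions with type-specific coefficients. It requires types with the same CCP function to have the same transition density.

\begin{theorem}[Injectivity]\label{thm:trans}
Let $\cK$, $\mu$ and $x_1$ be as in Theorem \ref{thm:inj}, assume \ref{Sp}, and let $T=T_d+1$. If
\begin{equation*}
\int\prod_{t=1}^{T}P(a_t,x_t)\prod_{t=1}^{T-1}\exp\ell_P(x_t,a_t,x_{t+1})\,d\mu(P)=0
\end{equation*}
for every admissible history that begins at $x_1$, then $\mu=0$.
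\end{theorem}

The integrand is the type-specific density of the history, so the distribution of types on $\cK$ is identified. For instance, take Example \ref{ex:occ} with censoring and a common discount factor. Let the drifts $c_a$ be analytic functions of the payoff coefficients that remain distinct, so that ability raises both earnings and skill growth. The continuation term and its $\theta$-derivatives vanish as $z\to\infty$, so the payoffs can be read off from $h$. Assumptions \ref{R3} and \ref{Sp} follow.

\subsection{Unrestricted alternatives}

Theorem \ref{thm:id} compares two members of $\mathcal M_d$. With about twice as many periods, nothing need be assumed about the competing explanation except that behavior is stationary and Markov.

\begin{theorem}\label{thm:flat}
Assume \ref{S}, $|\cS|=1$ and $T\ge2T_d+3$. Let $\mu(\cdot\mid x_1)$ take values in $\mathcal M_d$, and let $\tilde\mu(\cdot\mid x_1)$ be arbitrary distributions over continuous CCP functions. If both generate the same distribution of $(X_t,A_t)_{t=1}^T$, then for almost every $x_1$ they give the same distribution to the restriction of $P$ to $A\times\cZ_0$.
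\end{theorem}

The competitor may have infinite-dimensional heterogeneity, non-logit shocks, or agents who do not optimize. The proof is a flat extension argument in the sense of Curto and Fialkow (1996). Vandermeulen and Scott (2019) obtain a related result for finite mixtures.

\subsection{The necessary panel length}

\begin{theorem}\label{thm:lower}
Let $J=k=|\cS|=1$ and $d\ge2T+1$. There is a DDC model satisfying Assumptions \ref{R1}--\ref{R3} and \ref{S}, with $\theta\mapsto P$ one-to-one, in which two distinct smooth densities on $\Theta=[0,1]^d$ generate the same distribution of $(X_t,A_t)_{t=1}^T$.
\end{theorem}

The proof exhibits a differential operator in $\theta$ that annihilates the kernel, an obstruction studied in general by Le, Bariletto, Rinaldo and Ho (2026). In binary choice with no discrete state, the shortest panel that works for all regular families of dimension $d$ therefore has between $d/2$ and $2d+4$ periods.

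\section{Conclusion}

For regular stationary logit models, injectivity need not be assumed. It follows from smoothness, relevance and the rank condition of the homogeneous model, provided the panel has two periods for each dimension of heterogeneity plus a number that depends only on the choice set and the discrete states. The proofs rely on stationarity, compactness of the type space and the poles of the logit kernel. They do not give rates of convergence, and they leave open the best constant multiplying $d$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbring, J. H. and \O. Daljord (2020). Identifying the discount factor in dynamic discrete choice models. \emph{Quantitative Economics} 11, 471--501.

Aguirregabiria, V., J. Gu and Y. Luo (2021). Sufficient statistics for unobserved heterogeneity in structural dynamic logit models. \emph{Journal of Econometrics} 223, 280--311.

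Boman, J. and E. T. Quinto (1987). Support theorems for real-analytic Radon transforms. \emph{Duke Mathematical Journal} 55, 943--948.

Bunting, J. (2022). Continuous permanent unobserved heterogeneity in dynamic discrete choice models. arXiv:2202.03960.

Curto, R. E. and L. A. Fialkow (1996). Solution of the truncated complex moment problem for flat data. \emph{Memoirs of the American Mathematical Society} 119(568).

Dano, K., B. E. Honor\'e and M. Weidner (2026). Dynamic panel multinomial logit models. arXiv:2610.17104.

Fefferman, C. (1994). Reconstructing a neural net from its output. \emph{Revista Matem\'atica Iberoamericana} 10, 507--555.

Fox, J. T., K. Kim, S. P. Ryan and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166, 204--212.

Glicksberg, I. (1964). Maximal algebras and a theorem of Rad\'o. \emph{Pacific Journal of Mathematics} 14, 919--941.

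Grauert, H. and R. Remmert (1984). \emph{Coherent Analytic Sheaves}. Springer.

Hayman, W. K. (1964). \emph{Meromorphic Functions}. Clarendon Press.

Higgins, A. and K. Jochmans (2023). Identification of mixtures of dynamic discrete choices. \emph{Journal of Econometrics} 237, 105462.

Hotz, V. J. and R. A. Miller (1993). Conditional choice probabilities and the estimation of dynamic models. \emph{Review of Economic Studies} 60, 497--529.

Hu, Y. and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{Journal of Econometrics} 171, 32--44.

Kasahara, H. and K. Shimotsu (2009). Nonparametric identification of finite mixture models of dynamic discrete choices. \emph{Econometrica} 77, 135--175.

Keane, M. P. and K. I. Wolpin (1997). The career decisions of young men. \emph{Journal of Political Economy} 105, 473--522.

Le, D., N. Bariletto, A. Rinaldo and N. Ho (2026). Partial differential equation barriers to identifiability in infinite mixture models. arXiv:2608.08597.

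Li, M., P. Zhang and X. Bing (2026). Nonparametric maximum likelihood estimation for mixtures of logistic regressions. arXiv:2611.14445.

Magnac, T. and D. Thesmar (2002). Identifying dynamic discrete decision processes. \emph{Econometrica} 70, 801--816.

Norets, A. (2010). Continuity and differentiability of expected value functions in dynamic discrete choice models. \emph{Quantitative Economics} 1, 305--322.

Shi, Z. (2026). Finite and compactly supported mixtures of multivariate logistic laws. arXiv:2612.10568.

Vandermeulen, R. A. and C. D. Scott (2019). An operator theoretic approach to nonparametric mixture models. \emph{Annals of Statistics} 47, 2704--2733.

Wei, Y. and X. Nguyen (2022). Convergence of de Finetti's mixing measure in latent structure models for observed exchangeable sequences. \emph{Annals of Statistics} 50, 1859--1889.
\par}

\appendix
\section{Proofs}

\subsection{Reduction to finitely many types}

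This subsection does not use the DDC model. Let $U$ be a finite disjoint union of open subsets of spaces $\C^{d'}$ with $d'\le d$, and let $\Theta\subset U$ be a compact set of real points. For each $\lambda$ in an index set, let $E_\lambda\subset\C$ be compact, countable and invariant under conjugation, and let $D_\lambda$ be holomorphic on $(\hat\C\setminus E_\lambda)\times U$. For $\theta\in\Theta$, assume that $D_\lambda(\infty,\theta)\ne0$ and $D_\lambda(\bar\zeta,\theta)=\overline{D_\lambda(\zeta,\theta)}$. Write $Z_\lambda(\theta)$ for the zero set of $D_\lambda(\cdot,\theta)$. The following condition says that the zeros move with $\theta$.

\begin{itemize}
\item[(M)] For each $\theta^*\in\Theta$ there are finitely many pairs $(\lambda,p)$, with $p\in Z_\lambda(\theta^*)$, such that $\theta^*$ is an isolated point of
$$\{\theta\in U:\operatorname{ord}_pD_\lambda(\cdot,\theta)\ge\operatorname{ord}_pD_\lambda(\cdot,\theta^*)\text{ for each of these pairs}\}.$$
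\end{itemize}

\begin{proposition}[Reduction]\label{prop:red}
Assume (M). Let $\mu\ne0$ be a finite signed measure concentrated on a Borel set $\Theta_0\subset\Theta$, and let $\cG\subset C(\Theta)$. Suppose that for each $0\le r\le d$ and each list $\lambda_1,\ldots,\lambda_r$ there is a continuous, nowhere zero function $N(\zeta,\eta,\theta)$ on $\big(\prod_i(\hat\C\setminus E_{\lambda_i})\big)^2\times\Theta$, holomorphic in $(\zeta,\eta)$, such that
\begin{equation}\label{eq:hyp}
\int\frac{G(\theta)\,N(\zeta,\eta,\theta)}{\prod_{i=1}^rD_{\lambda_i}(\zeta_i,\theta)\,D_{\lambda_i}(\eta_i,\theta)}\,d\mu(\theta)=0
\end{equation}
for all $G\in\cG$ and all $(\zeta,\eta)$ with sufficiently large real coordinates. Then some non-zero complex measure with finite support in $\Theta_0$ annihilates $\cG$.
\end{proposition}

I use the following standard facts about complex analytic sets (Grauert and Remmert, 1984). A holomorphic map is \emph{finite} if it is proper with finite fibers.
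\begin{itemize}
\item[(F1)] An analytic set has dimension at most $e$ at a point if and only if the point is isolated in its fiber under some affine map to $\C^e$.
\item[(F2)] If a point of an analytic set is isolated in its fiber under a holomorphic map to $\C^n$, then the map is finite from an arbitrarily small neighborhood of the point to a polydisc, with that point the only preimage of its image. The local ring at the point is then a finite module over the ring of holomorphic germs on $\C^n$.
\item[(F3)] A finite map sends analytic sets to analytic sets of the same dimension. Outside a nowhere dense analytic subset, its domain is a manifold and the map is an immersion.
\end{itemize}

\begin{lemma}[Moving a peak]\label{lem:peak}
Let $\Sigma\subset\C^r$ be compact, and let $Q$ be a polynomial with $Q(\zeta^*)=1$ and $|Q|<1$ on $\Sigma\setminus\{\zeta^*\}$. Let $\Sigma'\subset\Sigma\times\C$ be compact, let $\omega(p)$ be a polynomial, and let $\Pi(\zeta,p)$ be a polynomial in $p$ whose coefficients are holomorphic near $\zeta^*$. Suppose there are $b>1$ and points $(\zeta^j,p^j)\in\Sigma'$ with $\zeta^j\to\zeta^*$, $|\omega(p^j)|\ge b$ and $\Pi(\zeta^j,p^j)\ne0$. Then, for every small neighborhood $\cV$ of $\zeta^*$, some polynomial attains its maximum modulus over $\Sigma'$ at a single point, and this point lies in $O=\{\zeta\in\cV,\ |\omega(p)|>1,\ \Pi\ne0\}$.
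\end{lemma}

\begin{proof}
Let $\Pi_m$ be the Taylor polynomial of $\Pi$ of degree $m$ in $\zeta-\zeta^*$. For small open $\cV$ and some $C\ge1$, the following hold on $\Sigma'$: $|\omega|\le C$, $|\Pi_m|\le C^{m+1}$, and $|\Pi-\Pi_m|\le C2^{-m}$ when $\zeta\in\cV$. Also $|Q|\le\kappa<1$ on $\Sigma\setminus\cV$. Put $f_n=Q^n\omega^{\lfloor\delta n\rfloor}\Pi_{\lfloor\varepsilon n\rfloor}$.

Where $\zeta\notin\cV$, $|f_n|\le C(\kappa C^{\delta+\varepsilon})^n$. Where $\zeta\in\cV$ and $\Pi=0$, $|f_n|\le2C(C^\delta2^{-\varepsilon})^n$. Where $\zeta\in\cV$ and $|\omega|\le1$, the sequence $f_n$ is uniformly bounded. Choosing $\varepsilon>0$ and then $\delta>0$ small makes $f_n$ uniformly bounded on $\Sigma'\setminus O$. Now fix $j$ so large that $\zeta^j\in\cV$ and $|Q(\zeta^j)|b^\delta>1$. Then $|f_n(\zeta^j,p^j)|\to\infty$.

For large $n$, the Euclidean norm of $\Psi=(1,\zeta,p,f_n)$ is therefore maximized over $\Sigma'$ at a point $y\in O$. By the Cauchy--Schwarz inequality, the polynomial $\langle\Psi,\Psi(y)\rangle$ attains its maximum modulus only at $y$.
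\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Let $K$ be the support of $\mu$. For a list $\lambda_1,\ldots,\lambda_r$, define the compact set
$$\Gamma=\{(\theta,\zeta)\in K\times\C^r:\zeta_i\in Z_{\lambda_i}(\theta)\cup E_{\lambda_i}\text{ for all }i\},$$
and let $\Sigma$ be its projection to $\C^r$. Call $\zeta^*\in\Sigma$ a \emph{peak} if $\zeta_i^*\notin E_{\lambda_i}$ for all $i$, and some polynomial $Q$ has $Q(\zeta^*)=1$ and $|Q|<1$ on $\Sigma\setminus\{\zeta^*\}$. Its fiber is $K^*=\{\theta:(\theta,\zeta^*)\in\Gamma\}$. Say that the peak has \emph{excess at most $e$} if, near each $(\theta^*,\zeta^*)$ with $\theta^*\in K^*$, the set $\Gamma$ lies in an analytic set $I$ whose slice $\{\theta:(\theta,\zeta^*)\in I\}$ has dimension at most $e$ at $\theta^*$.

\medskip\noindent\textbf{Step 1: some list with $r\le d$ has a peak of excess zero.}
For the empty list, the single point of $\C^0$ is a peak of excess at most $d$. Suppose $\zeta^*$ is a peak of excess at most $e\ge1$. It suffices to show that either it has excess zero, or a list with one more element has a peak of excess at most $e-1$.

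Let $\Sigma'_\lambda$ denote the set $\Sigma$ for the list extended by $\lambda$. For $\theta^*\in K^*$ and $p^*\in Z_\lambda(\theta^*)$, call $(\lambda,p^*)$ \emph{tied} if some function $\Pi$, holomorphic near $(\zeta^*,p^*)$ with $\Pi(\zeta^*,\cdot)\not\equiv0$, vanishes on $\Sigma'_\lambda$ near that point.

\emph{Case 1: every such pair is tied.} Fix $\theta^*\in K^*$ and take the pairs $(\lambda,p^*)$ given by (M). For each pair and for $\theta\in U$ near $\theta^*$, let $p_1(\theta),\ldots,p_m(\theta)$ be the zeros of $D_\lambda(\cdot,\theta)$ near $p^*$, with multiplicity. The elementary symmetric functions of the numbers $\Pi(\zeta,p_j(\theta))$ are holomorphic in $(\theta,\zeta)$, and they vanish on $\Gamma$ near $(\theta^*,\zeta^*)$. Let $I$ be their common zero set, over all the pairs. If $(\theta,\zeta^*)\in I$ with $\theta$ near $\theta^*$, then every $p_j(\theta)$ equals $p^*$, because $p^*$ is an isolated zero of $\Pi(\zeta^*,\cdot)$. By (M), $\theta=\theta^*$. So the peak has excess zero.

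\emph{Case 2: some pair $(\lambda,p^*)$ is not tied.} By Runge's theorem there is a polynomial $\omega$ with $|\omega|<1$ on $E_\lambda$ and $|\omega(p^*)|>1$. Let $\Omega$ be the intersection of $\{|\omega|\ge1\}$ with a closed disc containing $Z_\lambda(\theta)$ for all $\theta\in K$.

Fix $\theta^*\in K^*$. By (F1) and (F2), after shrinking $I$ there is an affine map $\pi$, with $\pi(\theta^*)=0$, such that $(\theta,\zeta)\mapsto(\zeta,\pi(\theta))$ is finite from $I$ to a product of polydiscs $\cV\times\Delta\subset\C^r\times\C^e$. Its only point over $(\zeta^*,0)$ is $(\theta^*,\zeta^*)$. Let $L=I\cap\{\pi=0\}$. By Weierstrass preparation, for $\theta$ near $\theta^*$ the zeros of $D_\lambda(\cdot,\theta)$ in $\Omega$ are roots of a monic polynomial $W(p,\theta)$ with holomorphic coefficients. The local ring $\mathcal O_L$ at $(\theta^*,\zeta^*)$ is a finite module over the holomorphic germs in $\zeta$. So is $\mathcal O_L[p]/(W)$, and hence $p$ is integral over those germs. This gives a monic polynomial $\Pi(\zeta,p)$ in $p$, with coefficients holomorphic near $\zeta^*$, such that for $\zeta$ near $\zeta^*$,
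\begin{equation}\label{eq:Pi}
(\theta,\zeta)\in L,\quad p\in\Omega,\quad D_\lambda(p,\theta)=0\qquad\Longrightarrow\qquad\Pi(\zeta,p)=0.
\end{equation}
Finitely many of these charts cover $K^*$, and they cover the fibers of $\Gamma$ over all $\zeta$ near $\zeta^*$. Replace $\Pi$ by the product of the corresponding polynomials.

Since $(\lambda,p^*)$ is not tied, $\Pi$ is non-zero at points of $\Sigma'_\lambda$ converging to $(\zeta^*,p^*)$. Lemma \ref{lem:peak} gives a peak $(\zeta,p)$ of $\Sigma'_\lambda$ with $\zeta$ near $\zeta^*$, $p\in\Omega$ and $\Pi(\zeta,p)\ne0$. In each chart, the new incidence set lies locally in the analytic set $(I\times\C)\cap\{D_\lambda=0\}$. By (F3), $\pi$ maps the slice of this set at $(\zeta,p)$ onto an analytic subset of $\Delta$ of the same dimension. By \eqref{eq:Pi}, that subset omits $0$, so its dimension is at most $e-1$. The new peak has excess at most $e-1$.

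\medskip\noindent\textbf{Step 2: a peak at which the zeros do not split.}
Fix the list from Step 1. If $r=0$, then $K$ is finite and $N\mu$ is the required measure, so assume $r\ge1$. A peak of excess zero has a finite fiber, and by (F2) the projection $\mathrm{pr}$ to $\C^r$ is finite on each of its sets $I$. Choose the peak and the sets $I$ to minimize the largest dimension $m$ of these sets at their base points.

Call a point $(\theta,\zeta)\in I$ \emph{good} if $I$ is an $m$-dimensional manifold there, $\mathrm{pr}$ is an immersion there, and each $\operatorname{ord}_{\zeta_i}D_{\lambda_i}(\cdot,\theta)$ is locally constant on $I$ there. On an irreducible component, each order equals its minimum outside a proper analytic subset. Together with (F3), this shows that the points that are not good lie in an analytic set of dimension less than $m$. The images of these sets under $\mathrm{pr}$ form an analytic germ $Y$ at $\zeta^*$, of dimension less than $m$.

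If $\Sigma\subset Y$ near $\zeta^*$, replacing each $I$ by $I\cap\mathrm{pr}^{-1}(Y)$ would contradict minimality. So some holomorphic function vanishes on $Y$ and is non-zero at points of $\Sigma$ converging to $\zeta^*$. Lemma \ref{lem:peak}, with $\Sigma'=\Sigma\times\{0\}$ and $\omega\equiv2$, gives a nearby peak outside $Y$. Rename it $\zeta^*$, with polynomial $Q$ and finite fiber $K^*=\{\theta^l\}_l$. Every $(\theta^l,\zeta^*)$ is good.

Let $m_i^l=\operatorname{ord}_{\zeta_i^*}D_{\lambda_i}(\cdot,\theta^l)$, and let $p^l_i(\theta)$ be the average of the $m_i^l$ zeros near $\zeta^*_i$. This is holomorphic near $\theta^l$. For $\theta\in K$ near $\theta^l$, every tuple of these zeros gives a point of $\Gamma\subset I$, so each zero has order $m_i^l$. Also, $\mathrm{pr}$ is an immersion on $I$. Hence, for $\theta\in K$ near $\theta^l$:
\begin{itemize}
\item[(a)] $p_i^l(\theta)$ is the only zero of $D_{\lambda_i}(\cdot,\theta)$ near $\zeta_i^*$, and it has order $m_i^l$;
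\item[(b)] $\theta=\vartheta^l(p^l(\theta))$, for a map $\vartheta^l$ that is holomorphic near $\zeta^*$ in $\C^r$.
\end{itemize}

\noindent\textbf{Step 3: a distribution that vanishes near the peak.}
By the identity theorem, \eqref{eq:hyp} holds for all complex $(\zeta,\eta)$ with large coordinates. Multiply it by a polynomial $\Phi(\zeta,\eta)$, integrate each of the $2r$ variables over a large circle, and exchange the order of integration.

For $\theta$ near a given $\theta_0\in K$, the circles for $\zeta_i$ and $\eta_i$ can be replaced by cycles arbitrarily close to $Z_{\lambda_i}(\theta_0)\cup E_{\lambda_i}$. This set is invariant under conjugation. Put $Q^\sharp(\zeta,\eta)=Q(\zeta)\overline{Q(\bar\eta)}$. If $\theta_0\notin K^*$, the cycles can be chosen so that $|Q^\sharp|<1$ on their product. If $\theta_0=\theta^l$, split each cycle into a small circle around $\zeta_i^*$ (for $\eta_i$, around $\bar\zeta_i^*$) and a remainder. The cycles can be chosen so that $|Q^\sharp|<1$ on every product that includes a remainder. By (a), the product of the small circles contributes a single residue.

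By compactness of $K$, we obtain small disjoint neighborhoods $O_l$ of the $\theta^l$ in $K$, and a compact set $X\subset\C^{2r}$ with $\kappa=\sup_X|Q^\sharp|<1$, such that
\begin{equation}\label{eq:bound}
|u_G(\Phi)|\le C_G\sup_X|\Phi|
\end{equation}
for all polynomials $\Phi$ and all $G\in\cG$, where
\begin{equation*}
u_G(\Phi)=\sum_l\int_{O_l}G(\theta)\sum_{\alpha_i,\beta_i<m_i^l}c^l_{\alpha\beta}(\theta)\,(\partial_\zeta^\alpha\partial_\eta^\beta\Phi)\big(p^l(\theta),\overline{p^l(\theta)}\big)\,d\mu(\theta).
\end{equation*}
The coefficients $c^l_{\alpha\beta}$ are bounded and continuous. Since $N$ has no zeros, the top coefficient, with $\alpha_i=\beta_i=m_i^l-1$, is nowhere zero.

Identify $\Phi$ with the function $\Phi(\zeta,\bar\zeta)$ and read $\partial_\eta$ as $\partial_{\bar\zeta}$. Then $u_G$ is a compactly supported distribution on $\C^r=\R^{2r}$. For fixed $\Phi$, \eqref{eq:bound} gives $u_G(|Q|^{2n}\Phi)=O(\kappa^n)$. So the image of $\Phi u_G$ under $|Q|^2$ is a compactly supported distribution on $\R$ whose $n$th moment is $O(\kappa^n)$. Its Cauchy transform extends holomorphically to $\{|w|>\kappa\}$, and therefore it vanishes outside $[-\kappa,\kappa]$. Polynomials in $(\zeta,\bar\zeta)$ are dense in $C^\infty(\R^{2r})$. It follows that, for every $G\in\cG$,
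\begin{equation}\label{eq:vanish}
u_G=0\quad\text{on the neighborhood }\{|Q|^2>\kappa\}\text{ of }\zeta^*.
\end{equation}

\noindent\textbf{Step 4: conditioning on the zeros.}
By (b), $p^l$ is one-to-one on $O_l$, and the sets $\Sigma_l=p^l(O_l)$ are relatively closed in a small neighborhood of $\zeta^*$. In that neighborhood, choose a point $\zeta^0\in\bigcup_l\Sigma_l$ that belongs to as few of the $\Sigma_l$ as possible. On a small neighborhood $\cV_0$ of $\zeta^0$, the other sets are absent. By minimality, the sets containing $\zeta^0$ coincide on $\cV_0$. Call their common trace $\Sigma_0$, and consider only these indices $l$ from now on.

Fix one such $l$. The map $R(\zeta)=\overline{p^l\big(\overline{\vartheta^l(\zeta)}\big)}$ is holomorphic. Since the points of $K$ are real, $\bar\zeta=R(\zeta)$ on $\Sigma_0$. Let $\varphi_0=\sum_i(\bar\zeta_i-R_i(\zeta))$ and $\varphi=\varphi_0+c\,\bar\varphi_0$ for a constant $c$. Then $\varphi=0$ on $\Sigma_0$, and
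$$\partial_{\zeta_j}\varphi=c-\textstyle\sum_i\partial_jR_i,\qquad\partial_{\bar\zeta_j}\varphi=1-c\,\overline{\sum_i\partial_jR_i}.$$
For generic $c$, all these derivatives are non-zero at $\zeta^0$, and hence on $\cV_0$ after shrinking it.

Let $n_l=2\sum_i(m_i^l-1)$ and $n=\max_ln_l$. Apply \eqref{eq:vanish} to $\varphi^n\psi$ with $\psi\in C_c^\infty(\cV_0)$. On $\Sigma_0$, its derivatives of order less than $n$ vanish, and those of order $n$ equal $n!\,\psi\,(\partial_\zeta\varphi)^\alpha(\partial_{\bar\zeta}\varphi)^\beta$. Only the top terms with $n_l=n$ survive:
$$\sum_{l:\,n_l=n}\int_{O_l}G(\theta)\,w_l(\theta)\,\psi(p^l(\theta))\,d\mu(\theta)=0,$$
where $w_l$ is continuous and nowhere zero on $(p^l)^{-1}(\cV_0)$.

Let $\nu_l$ be the image on $\cV_0$ of $w_l\mu|_{O_l}$ under $p^l$. It is non-zero, because $p^l$ is one-to-one and $\vartheta^l(\zeta^0)$ lies in the support of $\mu$. Let $f_l$ be its density with respect to $\nu=\sum|\nu_l|$. For $\nu$-almost every $\zeta$,
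$$\sum_{l:\,n_l=n}f_l(\zeta)\,G(\vartheta^l(\zeta))=0$$
for all $G$ in a countable dense subset of $\cG$, and hence for all $G\in\cG$. Also, for $\nu$-almost every $\zeta$, some $f_l(\zeta)$ is non-zero, and $\vartheta^l(\zeta)\in O_l\cap\Theta_0$ whenever $f_l(\zeta)\ne0$. The $O_l$ are disjoint, so any such $\zeta$ gives the required measure.
\end{proof}

\subsection{Supporting lemmas}

Let $\cF$ be the field of meromorphic functions of finite order on $\C$. If $f\in\cF$ is not a polynomial, then $e^f\notin\cF$. Indeed, a pole of $f$ is an essential singularity of $e^f$, and for entire $f$ this is Hadamard's theorem. The first lemma is classical. Part (i) is the Kolchin--Ostrowski argument and part (ii) is a version of Borel's theorem.

\begin{lemma}[Exponentials]\label{lem:exp}
(i) Let $\mathcal E$ be a field of meromorphic functions on $\C$ that contains the constants and is closed under differentiation. If $f_1,\ldots,f_n\in\mathcal E$ and $e^{f_i-f_j}\notin\mathcal E$ for $i\ne j$, then the $e^{f_j}$ are linearly independent over $\mathcal E$.

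(ii) Let $f_1,\ldots,f_n$ be quotients of entire functions of finite order on $\C^m$, regular on a real ball. If no two differ by a constant, then the $e^{f_j}$ are linearly independent over $\C$ on that ball.
\end{lemma}

\begin{proof}
(i) Write a shortest relation as $1+\sum_{j>1}c_je^{f_j-f_1}=0$ with $c_j\ne0$. Its derivative is a shorter relation, so each $c_je^{f_j-f_1}$ is constant. Then $e^{f_j-f_1}\in\mathcal E$, a contradiction.

(ii) Restrict a relation to a real line on which no difference is constant. Group the terms whose exponents differ by polynomials. By (i) with $\mathcal E=\cF$, each group sums to zero. Divide a group by one of its exponentials and apply (i) with the field of rational functions.
\end{proof}

\begin{lemma}[Poles move]\label{lem:move}
Let $E$ be the zero set of a non-zero entire function of finite order. Let $h_0,\ldots,h_J,g_0,\ldots,g_J\in\cF$ have poles only in $E$, and suppose no difference $h_a-h_b$ with $a\ne b$ is a polynomial. Put $D=\sum_ae^{h_a}$. If $q=\sum_ag_ae^{h_a}/D$ is holomorphic on $\C\setminus E$, then $g_0=\cdots=g_J$.
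\end{lemma}

\begin{proof}
I use Nevanlinna's functions $m$, $N$ and $\mathsf T=m+N$, and the lemma on the logarithmic derivative (Hayman, 1964). It states that, for entire $\Phi\not\equiv0$, $m(r,\Phi^{(j)}/\Phi)=O(\log^+\mathsf T(r,\Phi)+\log r)$ outside a set of $r$ of finite measure. There is no exceptional set when $\Phi$ has finite order.

By Lemma \ref{lem:exp}(i), the $e^{h_a}$ are linearly independent over $\cF$, so their Wronskian is not identically zero. Each $e^{h_a}$ is therefore an $\cF$-linear combination of $D,D',\ldots,D^{(J)}$. Hence
\begin{equation}\label{eq:ld}
q=\sum_{j=0}^Jw_j\,D^{(j)}/D,\qquad w_j\in\cF.
\end{equation}

First, $q$ is meromorphic at each $t_0\in E$. In the coordinate $y=1/(t-t_0)$, the function $D$ is holomorphic for large $|y|$ and bounded by $\exp(|y|^C)$. Remove its zeros by a Weierstrass product and split the Laurent series of the logarithm of what remains. This gives $D=y^n\Phi(y)\Psi(y)$, where $\Phi$ is entire of finite order and $\Psi$ is holomorphic and non-zero at $\infty$. By \eqref{eq:ld}, the mean of $\log^+|q|$ over $|y|=r$ is $O(\log r)$. The entire part of the Laurent series of $q$ in $y$ is thus a polynomial.

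Now group the terms of $\sum_a(g_a-q)e^{h_a}=0$ into classes within which the differences $h_a-h_b$ are entire. By Lemma \ref{lem:exp}(i) for the field of all meromorphic functions, each class sums to zero. Fix a class $A'$ and $b\in A'$, and let $\tilde D=\sum_{a\in A'}e^{h_a-h_b}$. Then $q=\sum_{a\in A'}g_ae^{h_a-h_b}/\tilde D$. So \eqref{eq:ld} holds with $\tilde D$ in place of $D$, for new $w_j\in\cF$.

The function $\tilde D$ is entire with $\log^+\mathsf T(r,\tilde D)=O(r^C)$. Hence $m(r,q)$ grows at most polynomially outside a set of finite measure. The poles of $q$ lie in $E$, and their orders exceed the largest pole order of the $w_j$ by at most $J$. So $N(r,q)$ also grows at most polynomially. Since $\mathsf T(r,q)$ is increasing, $q\in\cF$. Linear independence over $\cF$ now gives $g_a=q$ for every $a$.
\end{proof}

For the next lemma, fix $s_*\in\cS$ and define a path $(s_t,a_t)_{t=1}^{n_0}$ with $s_1=s_*$. If $|\cS|=1$, take the actions $0,\ldots,J$ in turn, followed by any $J$ actions. Otherwise, go through the states one at a time. For the current state $s$ and each $a\in A$, use a period $(s,a)$ followed by a period whose action returns the state to $s$. Then spend $J$ periods in $s$, the last of which leads to the next state. Assumption \ref{S} allows this to be done with $s_t\xrightarrow{a_t}s_{t+1}$ throughout. In both cases, each state $s$ has $J+1$ \emph{slope periods}, one for each action, followed by $J$ \emph{pole periods}.

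\begin{lemma}[Finitely many types]\label{lem:finite}
Let $P^1,\ldots,P^L$ be distinct members of $\cK$, and let $\ell_1,\ldots,\ell_L$ be real polynomials in $z=(z_1,\ldots,z_{n_0})$. If
\begin{equation}\label{eq:rel}
\sum_{i=1}^Lc_i\,e^{\ell_i(z)}\prod_{t=1}^{n_0}P^i(a_t,s_t,z_t)=0\quad\text{for all }z\in\cZ_0^{n_0},
\end{equation}
then $c_1=\cdots=c_L=0$.
\end{lemma}

\begin{proof}
Suppose not, and discard the zero coefficients. By analyticity there is a $z^1\in\cZ_0$ at which the vectors $(h^i_a(s,z^1))_{a,s}$ are distinct. Let $\mathcal H$ be the real span of the functions $h^i_a(s,\cdot)$. By Assumption \ref{R2}, there is a real linear functional $\beta$ on $\mathcal H$ that vanishes on polynomials and makes the numbers $b^i_a(s)=\beta(h_a^i(s,\cdot))$, $a\in A$, distinct for each $(i,s)$.

Fix $\tau\in\R^{n_0}$. For $f=\ell(z)+\sum_tf_t(z_t)$, with $\ell$ a real polynomial and $f_t\in\mathcal H$, define
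$$\chi(f)=f(z^1,\ldots,z^1)+\sum_t\tau_t\,\beta(f_t).$$
This is well defined, because $f=0$ forces each $f_t$ to be a polynomial. It is linear and it fixes constants. Clearing denominators in \eqref{eq:rel} gives a linear relation among exponentials $e^f$ of such functions. By Lemma \ref{lem:exp}(ii), the terms whose exponents differ by constants cancel among themselves. The relation therefore persists when each $f$ is replaced by $\chi(f)$. Restoring the denominators gives
\begin{equation}\label{eq:lin}
\sum_i\tilde c_i\prod_{t=1}^{n_0}\frac{y^i_{a_t}(s_t)\,e^{b^i_{a_t}(s_t)\tau_t}}{\sum_ay^i_a(s_t)\,e^{b^i_a(s_t)\tau_t}}=0\quad\text{for all }\tau,
\end{equation}
where $\tilde c_i\ne0$ and $y^i_a(s)=\exp h_a^i(s,z^1)$. Note that $y_0^i=1$ and $b_0^i=0$.

I now eliminate the $\tau_t$ in order. Each elimination leaves a relation of the same form, with non-zero coefficients, on a non-empty subset of the types. In periods that are neither slope nor pole periods, set $\tau_t=0$. Fix $s$ and suppress it.

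In the slope period for action $a$, the factor for type $i$ is asymptotic to a positive multiple of $\exp\{(b_a^i-\max_{a'}b^i_{a'})\tau_t\}$ as $\tau_t\to\infty$. Rescaling and taking the limit retains the types with the largest exponent. After the $J+1$ slope periods, the remaining types share a slope vector $b$.

In a pole period, set $\tau_t=0$ if the remaining vectors $y^i$ are all equal. Otherwise, the functions $D_i(\tau)=\sum_ay_a^ie^{b_a\tau}$ do not all have the same complex zeros with the same orders. Indeed, if two of them did, Hadamard's theorem would give $D_i=Ce^{\gamma\tau}D_j$, which forces $\gamma=0$, $C=1$ and $y^i=y^j$. Choose a point $\tau^*$ at which their orders of vanishing differ, and let $n$ be the largest order. The Laurent coefficient of $(\tau_t-\tau^*)^{-n}$ retains exactly the types of order $n$. Vanishing to order $n$ is a linear condition on $y^i$, and some type fails it. So the span of the remaining $y^i$ loses at least one dimension. After $J$ pole periods the span has dimension one, and the remaining $y^i$ are equal.

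Once all states have been treated, a single type remains, with a non-zero coefficient. This contradicts the relation.
\end{proof}

\subsection{Proof of Theorems \ref{thm:inj} and \ref{thm:trans}}

\begin{proof}
Suppose $\mu\ne0$. Let $\Theta$ and $U$ be the disjoint unions of the corresponding sets for the families in $\cK$, and let $B$ be the product of their denominators. The map from $\Theta$ onto $\cK$ is a continuous map between compact metric spaces, so it has a Borel section. Use the section to lift $\mu$ to its image $\Theta_0$. Distinct points of $\Theta_0$ have distinct CCP functions.

Let $z^0$ be the center of $\cZ_0$. For $\lambda=(s,v)\in\cS\times\R^k$, define
$$D_\lambda(\zeta,\theta)=\sum_{a\in A}\exp h_a(s,z^0+v/\zeta,\theta),\qquad E_\lambda=\{0\}\cup\{\zeta\ne0:B(z^0+v/\zeta)=0\}.$$
By Assumption \ref{R1}, these objects fit the setting of Proposition \ref{prop:red}.

To verify (M), fix $\theta^*\in\Theta$ and a complex direction $\xi\ne0$. Let $g_a=\partial_\xi h_a(s,\cdot,\theta^*)$, so that $g_0=0$. Assumption \ref{R3} concerns real functions, so it also gives independence over $\C$. We can thus choose $s$ so that some $g_a$ is not identically zero. By Assumption \ref{R2}, each $h_a-h_b$ with $a\ne b$ has infinitely many non-zero homogeneous terms in its Taylor series at $z^0$. For $v$ outside a countable union of proper algebraic sets, the restrictions to the line $z^0+tv$ therefore satisfy the hypotheses on $h_a$ and $g_a$ in Lemma \ref{lem:move}, and the $g_a$ are not all equal. Hence $\partial_\xi D_\lambda/D_\lambda$ has a pole at some $p\in Z_\lambda(\theta^*)$. That is, $\partial_\xi\partial_\zeta^jD_\lambda(p,\theta^*)\ne0$ for some $j<\operatorname{ord}_pD_\lambda(\cdot,\theta^*)$. As $(\lambda,p,j)$ varies, the functions $\theta\mapsto\partial_\zeta^jD_\lambda(p,\theta)$ thus have differentials at $\theta^*$ with no common null vector. Finitely many of them are local coordinates, which proves (M).

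Now take a list $\lambda_i=(s^i,v^i)$, $i\le r\le d$, and build a history as follows. Period 1 is at $x_1$. The next $2r$ periods are at the states $(s^i,z^0+v^i/\zeta_i)$ and $(s^i,z^0+v^i/\eta_i)$. The next $2(d-r)$ periods are at $(s_*,z^0)$. The last $n_0$ periods follow the path of Lemma \ref{lem:finite}, with arbitrary continuous states in $\cZ_0$. Choose the actions in the first $2d+1$ periods by Assumption \ref{S}(ii). The history is admissible for large real $\zeta_i$ and $\eta_i$.

The hypothesis of Theorem \ref{thm:inj} for these histories is \eqref{eq:hyp}. The function $G$ is the product of the last $n_0$ CCPs, and the set $\cG$ of such products does not depend on the list. The function $N$ is the product of the logit numerators in the $2r$ variable periods and the CCPs in the fixed periods. Proposition \ref{prop:red} gives a non-zero measure with finite support in $\Theta_0$ that annihilates $\cG$. This contradicts Lemma \ref{lem:finite} with $\ell_i=0$.

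For Theorem \ref{thm:trans}, insert one more period at $(s_*,z^0)$, with a fixed action leading to $s_*$, just before the last $n_0$ periods. Put the transition densities into and within those $n_0$ periods in $G$, and put all earlier ones in $N$. Then $\cG$ still does not depend on the list, and $N$ is still continuous, nowhere zero and holomorphic in $(\zeta,\eta)$. The same contradiction follows from Lemma \ref{lem:finite} with polynomial $\ell_i$.
\end{proof}

\subsection{Proof of the remaining results}\label{app:rest}

\begin{proof}[Proof of Theorem \ref{thm:id} and Corollary \ref{cor:struct}]
Consider the first $T_d$ periods. Given $X_1=x_1$, the data have density $\int\prod_tP(a_t,x_t)\,d\mu(P\mid x_1)$ with respect to the product of the kernels $F_0$ and counting measure on actions. By Assumption \ref{S}, this product dominates Lebesgue measure on admissible histories. The density is continuous in $(z_2,\ldots,z_{T_d})$. For almost every $x_1$, the two densities therefore agree at all admissible histories. Apply Theorem \ref{thm:inj} to $\mu(\cdot\mid x_1)-\tilde\mu(\cdot\mid x_1)$ on the union of the two collections of families.

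For the corollary, suppose the map is one-to-one. Two observationally equivalent structures have the same distribution of CCP functions. Their families must then intersect, so they have the same $\gamma$. The map $\theta\mapsto P$ is a homeomorphism onto its image, so they have the same distribution of $\theta$. Conversely, two parameter values with the same CCP function give observationally equivalent homogeneous populations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prim}]
As in Norets (2010), I apply the implicit function theorem to the Bellman equation. Regard the right side of \eqref{eq:bellman} as a map into the Banach space of complex continuous functions on $\cX$. It is holomorphic in $(V,\theta)$ near each real solution, and its derivative in $V$ there has norm $\rho(\theta)<1$. Hence $\theta\mapsto V(\cdot,\theta)$ extends holomorphically to a ball around each point of $\Theta$. The extensions agree at real points, so they define a bounded holomorphic map on a smaller neighborhood of $\Theta$. Writing $u_a$ and $f_a$ for the payoff and density under action $a$, the functions $H_a=B(u_a-u_0)+\rho\int V(f_a-f_0)\,d\nu$ satisfy Assumption \ref{R1}.
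\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex:occ}]
Assumption \ref{S} is immediate, and Assumption \ref{R1} follows from Proposition \ref{prop:prim}. For continuous $f$, let $M_mf$ be the expectation of $f$ under the truncated or censored $N(m,\sigma^2)$ law. It has finite limits as $m\to\pm\infty$. Suppose $m\mapsto M_{m+c}f-M_mf$ is a polynomial for some $c\ne0$. Then that polynomial is zero, so $M_mf$ is periodic and hence constant. By completeness of the normal location family, $f$ is constant. Call this fact $(*)$.

Write $F_a=M_{\phi z+c_a}$. For all real $z$,
$$h_a-h_b=u_a-u_b+(F_a-F_b)(\rho V),$$
and on $\cZ$,
\begin{equation}\label{eq:HM}
V=\log\textstyle\sum_ae^{h_a}+F_0(\rho V).
\end{equation}
If $V$ were constant, then $h_a=u_a$ and $\sum_ae^{u_a}$ would be constant. Lemma \ref{lem:exp}(ii) rules this out, since some $u_a$ is not constant. So $V$ is not constant, and $(*)$ gives Assumption \ref{R2}.

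Suppose two types have the same $h$. By $(*)$, they have the same payoffs and $\rho V-\tilde\rho\tilde V$ is constant. By \eqref{eq:HM}, $V-\tilde V$ is constant. Then $(\rho-\tilde\rho)V$ is constant, so $\rho=\tilde\rho$. Finally, suppose a directional derivative $\dot h$ vanishes. The same steps show that $\dot u=0$, and that $\dot\rho V+\rho\dot V$ and $\dot V$ are constant. So $\dot\rho=0$, which gives Assumption \ref{R3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\mathcal A_j$ be the span of products of $j$ functions of the form $P\mapsto P(a,z)$ with $z\in\cZ_0$. Since probabilities sum to one, $\mathcal A_j\subset\mathcal A_{j+1}$. Put $n=T_d$. Fix a typical $x_1$ and suppress it. Arguing as for Theorem \ref{thm:id} and summing over $a_1$, the measures $\mu$ and $\tilde\mu$ agree on $\mathcal A_{2n+2}$. So the norms of $L^2(\mu)$ and $L^2(\tilde\mu)$ agree on $\mathcal A_{n+1}$. By Theorem \ref{thm:inj} with an initial state in $\cZ_0$, and the Hahn--Banach theorem, $\mathcal A_n$ is dense in $C(\cK)$, where $\cK$ carries $\mu$. It is therefore dense in $L^2(\mu)$.

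Call $f$ \emph{approximable} if some sequence in $\mathcal A_n$ converges to $f$ in $L^2(\mu+\tilde\mu)$. Every element of $\mathcal A_{n+1}$ is approximable, by density and equality of the norms. If $f_j\in\mathcal A_n$ converges to $f$, then $P(a,z)f_j\in\mathcal A_{n+1}$ converges to $P(a,z)f$, which is thus approximable. By induction, every element of every $\mathcal A_j$ is approximable, so it has the same integral under $\mu$ and $\tilde\mu$. The bounded variables $P(a,z)$, $z\in\cZ_0$, have the same joint moments under the two measures, and hence the same joint distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let the transitions have full support and not depend on the action. Let $u(0,z,\theta)=0$ and $u(1,z,\theta)=e^z+\sum_{j=0}^{d-1}\theta_jz^j$. Continuation values cancel, so $h_1=u(1,\cdot,\cdot)$ and the assumptions hold.

Given the states, the probability of a choice sequence is a smooth function of the $T$ indices $\sum_j\theta_jz_t^j$. On such functions, $\partial/\partial\theta_j$ acts as $\sum_tz_t^j\partial_t$, where $\partial_t$ differentiates in the $t$th index. Consider the Hankel determinant
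$$\mathcal D=\det\big(\partial/\partial\theta_{i+j}\big)_{i,j=0}^T.$$
The matrix $\big(\sum_tz_t^iz_t^j\partial_t\big)$ is the product of a $(T+1)\times T$ matrix and a $T\times(T+1)$ matrix with commuting entries. So $\mathcal D$ annihilates every such function, including the constants.

Take a non-zero real $\psi\in C_c^\infty((0,1)^d)$. Taking Fourier transforms shows that $\mathcal D\psi\ne0$. Integration by parts shows that $\mathcal D\psi$ integrates to zero against the constants and against the probability of every choice sequence. For small $\varepsilon>0$, the densities $1\pm\varepsilon\mathcal D\psi$, with $\theta$ independent of $X_1$, are distinct and observationally equivalent.
\end{proof}

\end{document}
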